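# A short proof that the Morse complex determines a simplicial complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitelli and Minian proved that a finite connected simplicial complex is determined by its complex of discrete Morse functions. We give a short, self-contained proof by counting common neighbours in the Hasse diagram. The proof uses only the 1-skeleton of the Morse complex, so it gives a stronger theorem. The result for multigraphs follows as well.

## 1. Introduction

Complexes are finite and nonempty, and simplices are nonempty sets. We write $V_K$ for the vertex set of $K$ and identify a vertex $v$ with $\{v\}$. We write $\sigma\prec\tau$ if $\sigma$ is a face of $\tau$ of codimension one.

The *Hasse graph* $H(K)$ is the **undirected** graph on the simplices of $K$ that joins $\sigma$ and $\tau$ whenever $\sigma\prec\tau$. We call its vertices *nodes* and its edges *pairs*, to distinguish them from the vertices and edges of $K$.

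A set of mutually disjoint pairs is an *acyclic matching* if it contains no distinct pairs $\sigma_1\prec\tau_1,\dots,\sigma_r\prec\tau_r$, with $r\ge2$, such that $\sigma_{i+1}\prec\tau_i$ for all $i$ modulo $r$. Acyclic matchings are exactly the sets of regular pairs of discrete Morse functions ([5, Theorem 9.3], [3]). The *Morse complex* $\mathfrak M(K)$ of Chari and Joswig [4] has the pairs as its vertices and the nonempty acyclic matchings as its simplices.

**Theorem A.** *Let $K$ and $L$ be connected simplicial complexes. If the 1-skeleta of $\mathfrak M(K)$ and $\mathfrak M(L)$ are isomorphic, then $K\cong L$. In particular, $\mathfrak M(K)\cong\mathfrak M(L)$ implies $K\cong L$.*

### Previous work

The last sentence of Theorem A is the main theorem of Capitelli and Minian [2]. Theirs is the only proof I know. It has three parts:

1. Graphs are treated by propagating a forbidden configuration along a path, with a separate count for cycles [2, Corollary 3.4 and Theorem 3.5].
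2. A three-step case analysis of closed gradient paths shows that vertex–edge pairs go to vertex–edge pairs, unless the complexes are boundaries of simplices [2, Proposition 4.2]. This is the longest part, and it uses more than the 1-skeleton of $\mathfrak M(K)$.
3. An induction extends the isomorphism over the skeleta of $K$.

Lin and Scoville [6] computed $\operatorname{Aut}\mathfrak M(K)$ and showed that it is isomorphic to $\operatorname{Aut}H(K)$. To obtain automorphisms of $K$ itself, they invoke the proof in [2].

Reconstruction from the barycentric subdivision was studied by Bayer [1] and Zaare-Nahandi [8]. There one is given all comparabilities between simplices, whereas $H(K)$ records only those of codimension one.

### What is new

The contribution is a direct proof that $H(K)$ determines $K$ (Proposition 3). It rests on one observation: the two ends of an edge have exactly one common neighbour in $H(K)$, and two simplices with exactly one common neighbour have the same dimension. Hence an isomorphism of Hasse graphs sends all vertices to simplices of a single dimension, and the theorem follows quickly.

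This replaces all three parts above. There is no preliminary theorem for graphs and no induction on skeleta, and closed gradient paths enter only through the fact that two pairs cannot form one. To my knowledge, the 1-skeleton form of the theorem is also new.

The passage from $\mathfrak M(K)$ to $H(K)$ (Lemma 1) uses known ideas. It is the easy, triangle-free case of Whitney's line graph theorem [7], and its version for automorphisms of $\mathfrak M(K)$ is in [6]. We include the argument, so the proofs below use no outside results.

## 2. From the Morse complex to the Hasse graph

Two distinct pairs *conflict* if they do not span an edge of the Morse complex. An isomorphism between the 1-skeleta of two Morse complexes is thus a bijection of pairs that preserves conflict in both directions.

**Lemma 1.** *Let $K$ and $L$ be connected. Every isomorphism $F$ between the 1-skeleta of $\mathfrak M(K)$ and $\mathfrak M(L)$ is induced by a graph isomorphism $\varphi\colon H(K)\to H(L)$.*

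*Proof.* Two distinct pairs conflict if and only if they share a node. Indeed, disjoint pairs $\sigma\prec\tau$ and $\sigma'\prec\tau'$ could conflict only if $\sigma'\prec\tau$ and $\sigma\prec\tau'$, which would give $\tau=\sigma\cup\sigma'=\tau'$.

If there are no pairs, then $K$ and $L$ are points. Otherwise both Hasse graphs are connected and have at least three nodes, so no pair joins two leaves (nodes of degree one).

Let $S(x)$ be the set of pairs containing the node $x$. A Hasse graph is bipartite by parity of dimension, so it has no triangles. Mutually conflicting pairs therefore have a node in common. Hence the maximal sets of mutually conflicting pairs are the sets $S(x)$, one for each non-leaf $x$. The rule $F(S(x))=S(\varphi(x))$ thus defines a bijection $\varphi$ between the non-leaves.

A pair contains a leaf exactly when it lies in only one of these maximal sets, and $F$ preserves this property. Extend $\varphi$ by sending the leaf of each such pair $p$ to the leaf of $F(p)$. Then $\varphi$ is a bijection on nodes that sends the ends of every pair $p$ to the ends of $F(p)$. ∎

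## 3. From the Hasse graph to the complex

**Lemma 2.** *The following hold in the Hasse graph of any complex $K$.*

(a) *The vertices of $K$ nearest to a simplex $\sigma$ are exactly the elements of $\sigma$, and they are at distance $\dim\sigma$ from it.*

(b) *If distinct simplices $\alpha,\beta$ have exactly one common neighbour, then $\dim\alpha=\dim\beta$. If this dimension is positive, the common neighbour is $\alpha\cap\beta$.*

*Proof.* Each step in $H(K)$ adds or removes one element.

(a) Going from $\sigma$ to a vertex $v$ takes $|\sigma|-1$ steps if $v\in\sigma$, and at least $|\sigma|+1$ steps otherwise.

(b) The symmetric difference of $\alpha$ and $\beta$ has two elements. If one simplex contained the other, both sets strictly between them would be common neighbours. So $|\alpha|=|\beta|=|\alpha\cap\beta|+1$. If the dimension is positive, then $\alpha\cap\beta$ is nonempty and is therefore a common neighbour. ∎

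**Proposition 3.** *Let $K$ and $L$ be connected, and let $\varphi\colon H(K)\to H(L)$ be a graph isomorphism. Then $\varphi$ sends all vertices of $K$ to simplices of the same dimension $k$. Moreover:*

- *if $k=0$, then $\varphi$ is induced by a simplicial isomorphism $K\to L$;*
- *if $k=1$, then $K$ and $L$ are cycles of the same length;*
- *if $k\ge2$, then $K$ and $L$ are both boundaries of $(k+1)$-simplices.*

*In every case $K\cong L$.*

*Proof.* An edge $uv$ of $K$ is the only common neighbour of $u$ and $v$ in $H(K)$. So $\varphi(uv)$ is the only common neighbour of $\varphi(u)$ and $\varphi(v)$, and Lemma 2(b) gives $\dim\varphi(u)=\dim\varphi(v)$. Since $K$ is connected, the images of all its vertices have the same dimension $k$.

Likewise, $\varphi^{-1}$ sends all vertices of $L$ to simplices of one dimension $k'$. By Lemma 2(a),
$$k=\operatorname{dist}\bigl(\varphi(V_K),V_L\bigr)=\operatorname{dist}\bigl(V_K,\varphi^{-1}(V_L)\bigr)=k',$$
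where $\operatorname{dist}$ is the least distance between two sets of nodes. So the roles of $K$ and $L$ are symmetric.

**Suppose $k=0$.** Then $\varphi$ restricts to a bijection $V_K\to V_L$. Since $\varphi$ preserves distances, Lemma 2(a) gives $\varphi(\sigma)=\{\varphi(v):v\in\sigma\}$ for every simplex $\sigma$. Thus $\varphi$ is a simplicial isomorphism.

**Suppose $k\ge1$.** Let $v\in V_K$. Every neighbour of $\varphi(v)$ has the form $\varphi(uv)$, which equals $\varphi(u)\cap\varphi(v)$ by Lemma 2(b). So $\varphi(v)$ is a maximal simplex, and its neighbours are exactly its $k+1$ faces of codimension one. Hence $v$ also has $k+1$ neighbours in $H(K)$. Using the symmetry, we obtain:

> (∗) Every vertex of either complex lies on exactly $k+1$ edges, and corresponds under $\varphi$ to a maximal $k$-simplex of the other complex.

If $k=1$, the 1-skeleton of $K$ is connected and 2-regular, so it is a cycle. Thus $K$ is a cycle or a filled triangle. The latter has no maximal edge and is excluded by (∗). By symmetry $L$ is also a cycle. The lengths agree because $K$ and $L$ have equally many simplices.

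If $k\ge2$, let $uv$ and $vw$ be distinct edges of $K$. Their images are two faces of $\varphi(v)$ of codimension one. These faces meet in $k-1\ge1$ elements, so their intersection is a common neighbour other than $\varphi(v)$. Hence $uv$ and $vw$ have a common neighbour other than $v$, which can only be $uvw$. In particular, $uw\in K$.

The 1-skeleton of $K$, being connected, is therefore complete. By (∗) it has $k+2$ vertices, and by symmetry so does $L$. By (∗) again, the vertices of $L$ give $k+2$ distinct maximal $k$-simplices of $K$. These are all the $(k+1)$-element subsets of $V_K$, so $K$ is the boundary of a $(k+1)$-simplex. By symmetry, so is $L$. ∎

**Proof of Theorem A.** Lemma 1 gives $H(K)\cong H(L)$, and Proposition 3 gives $K\cong L$. ∎

The proof also shows that every isomorphism $\mathfrak M(K)\to\mathfrak M(L)$ is induced by an isomorphism $K\to L$, unless $K$ is a cycle or the boundary of a simplex. These are the two exceptional families found in [2] and [6].

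## 4. Multigraphs

Capitelli and Minian also prove their theorem for finite loopless multigraphs [2, Theorem B]. Here a pair $(v,e)$ consists of an edge $e$ and one of its ends $v\prec e$, and $\mathfrak M(G)$ is defined by acyclic matchings as before. This result also follows from Lemma 1 and Proposition 3, again in the stronger form.

**Theorem B.** *Let $G$ and $G'$ be finite connected loopless multigraphs. If the 1-skeleta of $\mathfrak M(G)$ and $\mathfrak M(G')$ are isomorphic, then $G\cong G'$.*

*Proof.* As in [2], we first identify parallel edges. Let $K$ and $L$ be the simple graphs underlying $G$ and $G'$. Each pair $p=(v,e)$ of $G$ projects to a pair $\bar p=(v,\bar e)$ of $K$. The size of the fibre over $\bar p$ is the multiplicity of the edge $\bar e$. By the definition of an acyclic matching, distinct pairs $(v,e)$ and $(w,f)$ conflict exactly when $v=w$ or $\bar e=\bar f$, that is, when their projections share a node.

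In particular, $\mathfrak M(G)$ has no edges exactly when $G$ has at most two vertices. Such a $G$ is determined by its number of pairs. We may therefore assume that $G$ and $G'$ both have at least three vertices.

Let $N(p)$ consist of $p$ and all pairs that conflict with it. We claim that
$$N(p)=N(q)\iff\bar p=\bar q.$$
If $\bar p=\bar q$, then clearly $N(p)=N(q)$. If $\bar p$ and $\bar q$ are disjoint, then $p\in N(p)\setminus N(q)$. In the remaining case, $\bar p=\{x,y\}$ and $\bar q=\{x,z\}$ for distinct nodes $x,y,z$ of $H(K)$. The nodes $y$ and $z$ are not both leaves, since otherwise $K$ would be a single edge. Say $y$ has a neighbour $y'\ne x$. Then $y'\ne z$ because $H(K)$ has no triangles, so any pair over $\{y,y'\}$ lies in $N(p)\setminus N(q)$. This proves the claim, which holds equally for $G'$.

The given isomorphism therefore maps fibres onto fibres. It induces an isomorphism between the 1-skeleta of $\mathfrak M(K)$ and $\mathfrak M(L)$ that preserves fibre sizes. By Lemma 1, this comes from an isomorphism $\varphi\colon H(K)\to H(L)$. Apply Proposition 3, where now $k\le1$.

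If $k=0$, then $\varphi$ is an isomorphism $K\to L$ that preserves multiplicities, so $G\cong G'$.

If $k=1$, then $K$ and $L$ are cycles of the same length. The two pairs containing a vertex $v$ of $K$ go to the two pairs containing the edge $\varphi(v)$ of $L$. So both edges at $v$ have the same multiplicity as $\varphi(v)$. Going around the cycle, we see that all edges of $K$ and $L$ have one common multiplicity. Again $G\cong G'$. ∎
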